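\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The Shannon Cipher System with a Guessing Wiretapper: Exact Exponents for General Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal exponent of a wiretapper's guessing moments in the Shannon cipher system is determined for every source on a finite or countable alphabet and every key rate. It is given by a Merhav--Arikan formula in which min-entropy replaces Shannon entropy. The upper bound of Hanawal \& Sundaresan is identified as a concave envelope, and each of their two bounds is shown to be loose for some source. On finite alphabets the formula is extended to distortion at the wiretapper and the receiver, to correlated source outputs, and to receiver side information. The extensions rest on a one-shot equivalence between cipher design and a packing problem, which holds with no restriction on the source or the fidelity criteria.
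\end{abstract}

\begin{IEEEkeywords}
cipher systems, error exponent, general sources, guessing, key rate, min-entropy, rate-distortion, side information
\end{IEEEkeywords}

\section{INTRODUCTION}

In Shannon's cipher system \cite{Sha}, a transmitter and a receiver share a key $U$ that is uniform on $M$ values and independent of the message $X^n\sim P_n$. The transmitter publishes a cryptogram $Y=f_n(X^n,U)$, from which the receiver recovers the message with the help of $U$. A wiretapper who knows $Y$, $f_n$ and $P_n$ submits guesses until one is accepted. The wiretapper minimizes, and the designer maximizes, the $\rho$th moment of the number of guesses, where $\rho>0$. For a key rate $R$, that is, for $\ln M=nR+O(1)$, let $E_n^g(R,\rho)$ be $1/n$ times the logarithm of this max-min value. Let $E_l^g$ and $E_u^g$ be its lower and upper limits.

Merhav \& Arikan \cite{MA} proved that for an iid source with marginal $P_1$ both limits equal
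\begin{equation}\label{eq:MA}
\max_Q\{\rho\min\{H(Q),R\}-D(Q\|P_1)\}.
\end{equation}
Sundaresan \cite{Sun} treated unifilar sources, and Hayashi \& Yamamoto \cite{HY} treated memoryless sources with correlated outputs. For an arbitrary source on a finite alphabet, Hanawal \& Sundaresan \cite[Sec.~III-C]{HS} proved
\begin{align}
E_l^g&\ge\max\Big\{\rho R-\inf_{\underline H(\mathbf Q)>R}\limsup_n\frac{D(Q_n\|P_n)}{n},\
\sup_{\overline H(\mathbf Q)\le R}\liminf_n\frac{\rho H(Q_n)-D(Q_n\|P_n)}{n}\Big\},\label{eq:HSl}\\
E_u^g&\le\min_{0\le\theta\le\rho}\{(\rho-\theta)R+\Lambda(\theta)\},\qquad
\Lambda(\theta):=\limsup_n\frac{\theta}{n}H_{\frac1{1+\theta}}(P_n).\label{eq:HSu}
\end{align}
Here $\mathbf Q=(Q_n)$ ranges over sources, $\underline H$ and $\overline H$ are the spectral entropy rates \cite{Han}, and $H_\alpha$ is R\'enyi entropy. They showed that the bounds meet for iid, Markov and unifilar sources. They also asked what happens for general sources when the alphabet is infinite, when the receiver has side information or the outputs are correlated, and when the wiretapper may guess to within a distortion.

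Guessing subject to distortion, without a cryptogram, was introduced by Arikan \& Merhav \cite{AM}. Saito \& Matsushima \cite{SM} gave one-shot bounds for it, and Cohen \& Merhav \cite{CM} treated mixing sources. With a key constraint, Haroutunian \cite{Har} stated a formula for iid sources and $\rho=1$, although Weinberger \& Merhav \cite{WM} point out that its proof constructs no cipher. Lossy cipher systems for iid sources have been solved under other criteria: list reconstruction by Schieler \& Cuff \cite{SC}, and the success probability of one guess in \cite{WM} and by Issa \& Wagner \cite{IW}. For exact guessing on a finite set, Khouzani \& Malacaria \cite{KM} found the best randomized channel whose outputs each leave a bounded number of candidates. We know of no work that closes the gap between (\ref{eq:HSl}) and (\ref{eq:HSu}) in general.

We show that, uniformly over all sources on countable alphabets,
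\begin{equation}\label{eq:head}
E_n^g(R,\rho)=\frac1n\sup_{Q_n}\big\{\rho\min\{H_\infty(Q_n),nR\}-D(Q_n\|P_n)\big\}+O\Big(\frac{\ln n}{n}\Big),
\end{equation}
where $H_\infty$ is min-entropy. The bound (\ref{eq:HSu}) turns out to be the least concave majorant of $E_u^g(\cdot,\rho)$. We then answer the other questions of \cite{HS} with a single formula, valid on finite alphabets, in which the goals of both the receiver and the wiretapper are arbitrary. We also treat distortion on infinite alphabets. There the answer depends on whether the transmitter has private randomness.

Several ingredients are borrowed. Padding within bins, and alternating blind guesses with a key search, come from \cite{MA,HS}, and the proof of (\ref{eq:head}) itself is a short step from an estimate in \cite[App.~A]{HS}. For iid sources, the minimum of a blind term and a key-plus-conditional term appears in \cite{SC,IW}, as does random coding with a union bound over guesses. For a general source there are no types on which to base a code, and an exchange argument (Lemma~\ref{lem:dual}) takes their place.

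Section~\ref{sec:pack} reduces cipher design to a packing problem. Section~\ref{sec:exp} evaluates that problem and states the main theorem. Section~\ref{sec:ex} works out examples, and Section~\ref{sec:con} lists what remains open. The longer proofs are in the appendices.

\section{Guessing with key-rate constraints and packing}\label{sec:pack}

We fix one block and drop the index $n$. The message $X$ has PMF $P$ on a countable set $\Omega$. Messages of probability zero can be sent in the clear, so we assume $P(x)>0$ for all $x$. Two families of subsets of $\Omega$ describe the goals of the parties.

The wiretapper's goal is a family $\B$ of \emph{balls} that covers $\Omega$. A guess is a ball, and it succeeds if it contains $X$. An attack assigns a sequence of balls to each cryptogram $y$, and $G(x|y)$ is the position of the first one that contains $x$ (infinite if there is none).

The receiver's goal is a family of \emph{cells} that contains all singletons and is closed under taking subsets. A cell is a set of messages that the receiver need not tell apart from the cryptogram and key. A \emph{cipher} is a map $f$ on $\Omega\times\{1,\dots,M\}$ such that $\{x:f(x,u)=y\}$ is a cell for all $u,y$. Put
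\[
\Gamma:=\sup_f\inf_G\E[G(X|Y)^\rho],\qquad E_n^g:=\frac1n\ln\Gamma_n .
\]
The model of \cite{MA,HS} is the case where all balls and all nonempty cells are singletons. We call it the \emph{classical model}. A \emph{randomized cipher} is a channel $W(y|x,u)$ with countable output such that every set $\{x:W(y|x,u)>0\}$ is a cell. The corresponding value is $\tilde\Gamma\ge\Gamma$.

We write $a\lesssim b$ if $a\le cb$ for a constant $c$ depending only on $\rho$, and we set $\tau:=1+\ln M$. For nonempty $A\subseteq\Omega$ define
\[
m(A):=\sup_{B\in\B}P(A\cap B),\qquad h(A):=\frac{P(A)}{m(A)},\qquad w(A):=P(A)h(A)^\rho,
\]
and let $w(\emptyset)=0$. Note that $1\le h(A)\le|A|$. Since $1-e^{-1/t}<1/t$, we have the step used in greedy covering \cite{Lov75}:
\begin{equation}\label{eq:step}
h(A)\le t\ \Longrightarrow\ P(A\setminus B)\le e^{-1/t}P(A)\ \text{ for some ball }B.
\end{equation}
A \emph{bin} is a union of at most $M$ cells. Subsets of bins are bins. A \emph{packing} is a family $\pi$ of pairwise disjoint bins, and the packing problem is to find
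\[
\Psi:=\sup_\pi\sum_{K\in\pi}w(K).
\]
The packing by singletons shows that $\Psi\ge1$. Every packing gives a cipher.

\begin{proposition}\label{prop:cipher}
$\Gamma\ge\Psi/(1+\rho)$.
\end{proposition}

\begin{IEEEproof}
Split each bin $K$ of a packing into disjoint, possibly empty, cells $C_1,\dots,C_M$. Encrypt $x\in C_i$ as $(K,\,i+u\bmod M)$, and send messages outside the packing in the clear. This is a cipher. The second coordinate of the cryptogram is uniform whatever the message, so the posterior is $P(\cdot|K)$. Each guess therefore succeeds with probability at most $1/h(K)$, and
\[
\E[G^\rho\mid X\in K]\ge\int_0^{h(K)}\rho z^{\rho-1}\Big(1-\frac z{h(K)}\Big)dz=\frac{h(K)^\rho}{1+\rho}.
\]
Now sum over the bins.
\end{IEEEproof}

The converse uses a function that bounds the hardness of all bins at once. It plays the part that length functions play in \cite{HS}.

\begin{lemma}\label{lem:dual}
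If $\Psi<\infty$, there is $\lambda:\Omega\to[1,\infty)$ such that $\E[\lambda(X)^\rho]\le(1+\rho)\Psi$ and
\begin{equation}\label{eq:dual}
w(K)\le\sum_{x\in K}P(x)\lambda(x)^\rho\quad\text{for every bin }K.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:dual}. If $\lambda\le t$ on a bin $K$, then (\ref{eq:dual}) gives $h\le t$ on all nonempty subsets of $K$. Iterating (\ref{eq:step}), we obtain
\begin{equation}\label{eq:greedy}
\lambda\le t\text{ on a bin }K\ \Longrightarrow\ \text{some $j$ balls cover all of $K$ but probability }e^{-j/t}P(K),
\end{equation}
for every integer $j\ge 1$. This yields an attack on any cipher.

\begin{proposition}\label{prop:attack}
$\Gamma\le2(1+\rho)(4a)^\rho\,\Psi$, where $a=\lceil\ln(2^{1+\rho}M)\rceil$.
\end{proposition}

The proof is in Appendix~\ref{app:attack}. The two propositions together give the following.

\begin{theorem}[Guessing-Packing Equivalence]\label{thm:pack}
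For every countable $\Omega$, every $P$, and all families of balls and cells, $\Psi\lesssim\Gamma\lesssim\tau^\rho\Psi$. In particular, $E_n^g=n^{-1}\ln\Psi_n+O((\ln n)/n)$ at every key rate.
\end{theorem}

\section{Growth Exponent for the Packing Problem}\label{sec:exp}

Let $Q$ be a joint PMF of $X$ and a countably valued variable $V$. Call $Q$ \emph{admissible} if, given any value of $V$, the law of $X$ is supported on a cell. Define, under $Q$,
\[
H_\B(X):=-\ln\sup_{B\in\B}Q(X\in B),\qquad
H_\B(X|V):=-\ln\sum_v\sup_{B\in\B}Q(X\in B,V=v).
\]
For singleton balls these are the usual min-entropies. Our candidate for $\ln\Gamma$ is
\begin{equation}\label{eq:F}
F:=\sup_{Q\text{ admissible}}\big\{\rho\min\{H_\B(X),\ \ln M+H_\B(X|V)\}-D(Q_X\|P)\big\}.
\end{equation}
Taking $Q_X=P$ and $V=X$ shows that $F\ge0$. Let $F(S)$ be the same supremum with $Q_X$ supported on $S$, and let $F(\emptyset)=-\infty$. If the nonempty cells are singletons, then $H_\B(X|V)=0$ and $V$ drops out. In the classical model, $F/n$ is thus the main term of (\ref{eq:head}) up to $O(1/n)$.

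Two standard tools will be needed. The first is a change of measure.

\begin{lemma}\label{lem:com}
Let $P,Q$ be PMFs on a countable set, let $\ell\ge1$ be a function on it, and let $L>0$. If $Q(\ell\le t)\le\sqrt{t/L}$ for all $t\ge1$, then
\[
\sum_{x:Q(x)>0}P(x)\ell(x)^\rho\ge(L/e^2)^\rho e^{-D(Q\|P)}.
\]
The hypothesis holds in particular if $Q(\ell\le t)\le t/L$ for all $t\ge1$.
\end{lemma}

\begin{IEEEproof}
We have $\E_Q\ln(L/\ell)\le\int_0^\infty Q(\ell\le Le^{-z})\,dz\le2$. If $D(Q\|P)<\infty$, Jensen's inequality gives $\ln\E_Q[\ell^\rho P/Q]\ge\rho\,\E_Q\ln\ell-D(Q\|P)$.
\end{IEEEproof}

The second controls the heaviest ball in a random sample. Recall that the VC dimension of $\B$ is the largest size of a set each of whose subsets is its intersection with a ball.

\begin{lemma}\label{lem:sample}
(i) Let $\B$ be finite. For each $B\in\B$, let $Z_B$ be a sum of independent variables with values in $[0,c]$, and suppose $\E Z_B\le\nu$. Then $\E\max_BZ_B\le(e-1)\nu+c\ln|\B|$.

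(ii) Let $\B$ have VC dimension $d<\infty$, let $X_1,\dots,X_M$ be iid with law $Q$, and let $Z=\sup_B|\{u:X_u\in B\}|$. Then $\E Z/M\le\delta/L$, where $L=\min\{e^{H_\B(X)},M\}$ and $\delta:=2+8d\ln(M+1)$.
\end{lemma}

Appendix~\ref{app:sample} recalls the proof.

\subsection{Upper Bound on $\Psi$}

\begin{proposition}\label{prop:upper}
Let $\pi$ be a packing whose bins lie in $S$ and satisfy $h\le N$. Then
\[
\sum_{K\in\pi}w(K)\le2^\rho(1+\log_2N)\,e^{F(S)}.
\]
\end{proposition}

\begin{IEEEproof}
For $0\le k\le\log_2N$, let $A_k$ be the union of the bins of $\pi$ with $2^k\le h<2^{k+1}$. Suppose that $A_k\ne\emptyset$. Split each of these bins into at most $M$ disjoint cells. Let $Q_X=P(\cdot|A_k)$, and let $V$ be the cell containing $X$. Summing over the bins in $A_k$ gives
\[
e^{-H_\B(X)}\le\sum_K\frac{m(K)}{P(A_k)}\le2^{-k},\qquad
e^{-H_\B(X|V)}\le\sum_K\frac{M\,m(K)}{P(A_k)}\le M2^{-k}.
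\]
Also $D(Q_X\|P)=-\ln P(A_k)$. Hence $2^{k\rho}P(A_k)\le e^{F(S)}$. The claim follows from $\sum_Kw(K)\le\sum_k2^{(k+1)\rho}P(A_k)$.
\end{IEEEproof}

\subsection{Lower Bound on $\Psi$}

\begin{proposition}\label{prop:lower}
Let $\Omega$ be finite, and put $b=1+(1+\rho)\ln|\Omega|$ and $\beta=2+\ln|\B|$. Then $\tilde\Gamma\lesssim b^\rho\Psi$ and $e^F\lesssim(b\beta)^\rho\Psi$.
\end{proposition}

\begin{IEEEproof}
Write $N=|\Omega|$ and take $\lambda$ from Lemma~\ref{lem:dual}. Let $\ell(x)=\lambda(x)$ if $P(x)\ge N^{-1-\rho}$, and let $\ell(x)=N$ otherwise. Then $\E[\ell(X)^\rho]\le(2+\rho)\Psi$.

\noindent{\bf Step 1}: We claim that for every bin $K$ and every $t\ge1$,
\begin{equation}\label{eq:cover}
K\cap\{\ell\le t\}\ \text{ can be covered by at most $bt$ balls.}
\end{equation}
This is clear if $t\ge N$. Otherwise every point of the set has $\lambda\le t$ and probability at least $N^{-1-\rho}$. Apply (\ref{eq:greedy}) with $j=\lfloor t(1+\rho)\ln N\rfloor+1\le bt$. The uncovered part has probability below $N^{-1-\rho}$, so it is empty.

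\noindent{\bf Step 2}: Under any randomized cipher, the messages compatible with a cryptogram form a bin. Guess the covers (\ref{eq:cover}) of this bin for $t=1,2,4,\dots$ in turn. Then $G(x|y)\le4b\ell(x)$, which proves the first assertion.

\noindent{\bf Step 3}: Fix an admissible $Q$, and let $\ln L$ be the minimum that appears in (\ref{eq:F}). For $s\ge1$, call $v$ \emph{good} if $\max_BQ(B|v)\le sM/L$. The mean of this maximum is at most $M/L$, so $Q(V\text{ is not good})\le1/s$. Draw $V_1,\dots,V_M$ independently from $Q_V$, and set
\[
\mu:=\frac1M\sum_{u=1}^M1\{V_u\text{ is good}\}\,Q_{X|V}(\cdot|V_u).
\]
For each ball, $\mu(B)$ is a sum of independent terms in $[0,s/L]$ and has mean at most $1/L$. Lemma~\ref{lem:sample}(i) gives $\E\max_B\mu(B)\le s\beta/L$. The measure $\mu$ is supported on a bin, so (\ref{eq:cover}) gives $\mu(\ell\le t)\le bt\max_B\mu(B)$. Taking expectations, with $L'=L/(b\beta)$,
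\[
Q(\ell(X)\le t)\le\frac1s+\frac{st}{L'}.
\]
For $t\le L'$, the choice $s=\sqrt{L'/t}$ bounds this by $2\sqrt{t/L'}$. For $t>L'$ the same bound is trivial. Lemma~\ref{lem:com} now yields
\[
(2+\rho)\Psi\ge\E[\ell(X)^\rho]\ge\big(L/(4e^2b\beta)\big)^\rho e^{-D(Q_X\|P)}.
\]
Take the supremum over $Q$.
\end{IEEEproof}

\subsection{Exact Reconstruction at the Receiver}

In this subsection the nonempty cells are singletons and $\Omega$ may be infinite. Let $\epsilon(t)$ be the infimum of the probability left uncovered by fewer than $t$ balls. This is the least error probability, or excess-distortion probability, of a source code with fewer than $t$ codewords. Define
\[
\Theta:=\sup_{1\le t\le M}t^\rho\epsilon(t).
\]
Since $\epsilon(1)=1$, we have $\Theta\ge1$.

\begin{proposition}\label{prop:err}
We have $\tilde\Gamma\lesssim\tau\Theta$, $e^F\lesssim\tau\Theta$, and $\Theta\lesssim\tau^\rho e^F$. In the classical model, if $G^*(x)$ is the rank of $x$ in decreasing order of probability, then also
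\begin{equation}\label{eq:rank}
e^F\lesssim\E[\min\{G^*(X),M\}^\rho]\lesssim\Gamma\lesssim\E[\min\{G^*(X),M\}^\rho].
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:err}. When the balls are larger than singletons, a new effect appears: a cipher without private randomness may be unable to hide the order of magnitude of $P(X)$. To describe it, define the \emph{levels} $\Omega^{(j)}:=\{x:2^{-j-1}<P(x)\le2^{-j}\}$ for $j\ge0$, and put
\[
F^\circ:=\ln\sum_{j\ge0}e^{F(\Omega^{(j)})}.
\]

\begin{proposition}\label{prop:vc}
If $\B$ has finite VC dimension and $\delta$ is as in Lemma~\ref{lem:sample}, then
\[
e^F\lesssim\delta^\rho\,\tilde\Gamma,\qquad(\delta\tau)^{-\rho}e^{F^\circ}\lesssim\Psi\lesssim\tau^{2+\rho}e^{F^\circ}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:vc}.

\subsection{Summary: Exact Values of $E_l^g$ and $E_u^g$}

The preceding results combine into the main theorem.

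\begin{theorem}\label{thm:main}
There is a constant $c$, depending only on $\rho>0$, such that the following hold for every source $P$ and every $M\ge1$.
\begin{enumerate}
\item[(a)] In the classical model, with $\Omega$ countable,
\[
|\ln\Gamma-F|\le c\ln(2+\ln M).
\]
\item[(b)] If $\Omega$ is finite, then for all families of balls and cells,
\[
|\ln\Gamma-F|,\ |\ln\tilde\Gamma-F|\le c\ln\big(2+\ln(|\Omega||\B|)\big).
\]
\item[(c)] If $\Omega$ is countable, the nonempty cells are singletons, and $\B$ has VC dimension $d$, then
\[
|\ln\Gamma-F^\circ|,\ |\ln\tilde\Gamma-F|\le c\ln(2+d+\ln M).
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For (a), Proposition~\ref{prop:err} gives $e^F\lesssim\Gamma\le\tilde\Gamma\lesssim\tau^{1+\rho}e^F$. For (b), Propositions~\ref{prop:cipher}, \ref{prop:upper} (with $N=|\Omega|$) and \ref{prop:lower} give
\[
(b\beta)^{-\rho}e^F\lesssim\Psi\lesssim\Gamma\le\tilde\Gamma\lesssim b^\rho\Psi\lesssim b^{1+\rho}e^F.
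\]
In (c), the bound for $\Gamma$ follows from Theorem~\ref{thm:pack} and Proposition~\ref{prop:vc}. The bound for $\tilde\Gamma$ follows from Propositions~\ref{prop:err} and \ref{prop:vc}.
\end{IEEEproof}

Part (a) is (\ref{eq:head}). In (b), the normalized error is $O((\ln n)/n)$ whenever the source and reproduction alphabets are fixed finite sets. We now restore the index $n$ and put $e_n(r):=-n^{-1}\ln\epsilon_n(e^{nr})$ and $\underline e(r):=\liminf_ne_n(r)$. Recall from \cite{HS} the compression exponent
\[
E_n^s(R,\rho):=\inf_{L_n}\frac1n\ln\E\big[\min\{2^{L_n(X^n)},e^{nR}\}^\rho\big],
\]
where $L_n$ ranges over length functions satisfying Kraft's inequality.

\begin{corollary}\label{cor:exp}
Consider either the classical model, or finite sets $\Omega_n$ for which the bound in Theorem~\ref{thm:main}(b) is $o(n)$. Then, for all $R,\rho>0$:
\begin{enumerate}
\item[(i)] $E_l^g=\liminf_nF_n/n$ and $E_u^g=\limsup_nF_n/n$.
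\item[(ii)] If the nonempty cells are singletons, then
\[
E_l^g=\liminf_n\sup_{0\le r\le R}\{\rho r-e_n(r)\},\qquad E_u^g=\sup_{0\le r\le R}\{\rho r-\underline e(r)\}.
\]
\item[(iii)] In the classical model, $E_n^s-E_n^g=O((\ln n)/n)$ on every countable alphabet.
\item[(iv)] In the classical model on a finite alphabet, the right side of (\ref{eq:HSu}) is the least concave majorant of $E_u^g(\cdot,\rho)$ on $[0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Part (i) is immediate. For (ii), Proposition~\ref{prop:err} lets us replace $F_n$ by $\ln\Theta_n$. Since $\epsilon_n$ is nonincreasing, replacing $M$ by $e^{nR}$ changes $\Theta_n$ by a bounded factor. For the same reason, restricting $r$ to a finite grid of mesh $\eta$ containing $0$ lowers the supremum by at most $\rho\eta$. Hence the supremum commutes with the upper limit.

For (iii), Kraft's inequality shows that the $i$th shortest codeword has $2^{L_n}\ge i$. So the compression cost is at least $\E[\min\{G^*,e^{nR}\}^\rho]$. Conversely, give the message of rank $i$ the length $\lceil\log_2(2\tau i)\rceil$ if $i\le M$, and the length $i-M+1$ otherwise. Each group uses at most half of the Kraft sum, and the saturated cost of rank $i$ is $O(\tau\min\{i,M\})$. Now use (\ref{eq:rank}).

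For (iv), let the alphabet have $q$ letters and let $\theta>0$. Arikan's inequality \cite{Ari} states that $\E[(G^*)^\theta]$ lies between $(1+n\ln q)^{-\theta}$ and $1$ times $\exp\{\theta H_{1/(1+\theta)}(P_n)\}$. By (\ref{eq:rank}) and (ii) at $R=\ln q$, and because $\underline e(r)=\infty$ for $r>\ln q$,
\[
\Lambda(\theta)=\sup_{r\ge0}\{\theta r-\underline e(r)\}.
\]
This also holds at $\theta=0$. By (ii), for $s\ge0$,
\[
\sup_{R\ge0}\{E_u^g(R,\rho)-sR\}=\sup_{r\ge0}\{(\rho-s)r-\underline e(r)\},
\]
which equals $\Lambda(\rho-s)$ for $s\le\rho$ and $0$ for $s\ge\rho$. No affine majorant has negative slope. The infimum of the affine majorants is therefore $\inf_{0\le s\le\rho}\{sR+\Lambda(\rho-s)\}$.
\end{IEEEproof}

\begin{remark}
By (iv), the bound (\ref{eq:HSu}) is tight at all key rates if and only if $E_u^g$ is concave in $R$. By (ii), the error exponents at rates up to $R$ determine the answer, and no correct decoding exponent is needed. For iid sources without a key constraint, this link to error exponents is due to \cite{AM}. \hfill\IEEEQEDopen
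\end{remark}

\section{Examples}\label{sec:ex}

The first two examples show that (\ref{eq:HSu}) and (\ref{eq:HSl}) can be strict. The next four apply Theorem~\ref{thm:main}(b) on fixed finite alphabets. The last shows that the size terms in the theorem cannot be removed.

\begin{example}[A stationary mixed source]
Let $P_n$ be the average of two iid laws, whose error probabilities are $\epsilon'$ and $\epsilon''$. Then $\epsilon(t)\ge\frac12\max\{\epsilon'(t),\epsilon''(t)\}$ and $\epsilon(2t)\le\max\{\epsilon'(t),\epsilon''(t)\}$. So the exponent is the larger of the two exponents (\ref{eq:MA}).

Take $\rho=1$ and the marginals $(\frac12,\frac12,0)$ and $(0.8,0.1,0.1)$. The first exponent is $\min\{R,\ln2\}$. The second marginal has entropy $0.639\ldots<\ln2$, so its exponent is less than $\ln2$ at $R=\ln2$. At $R=\ln3$ its exponent is $2\ln(\sqrt{0.8}+2\sqrt{0.1})=0.846\ldots>\ln2$. The exponent of the mixture thus equals $\ln2$ on an interval to the right of $\ln2$, and rises later. On that interval (\ref{eq:HSu}) is strict.

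Shannon entropy cannot replace $H_\infty$ in (\ref{eq:head}), since the supremum would then be concave in $R$.
\end{example}

\begin{example}[An oscillating source]
Let the letters be independent, each either a fair bit or the constant $0$. Let the fraction $\alpha_n$ of fair bits have lower limit $\frac14$ and upper limit $1$. Take $\rho=1$ and $R=\frac12\ln2$. By (\ref{eq:head}), $E_n^g=\min\{\alpha_n\ln2,R\}+o(1)$, so $E_l^g=\frac14\ln2$.

To evaluate (\ref{eq:HSl}), recall that on a finite alphabet all limit points of $H(Q_n)/n$ lie between $\underline H(\mathbf Q)$ and $\overline H(\mathbf Q)$ \cite[Th.~1.7.2]{Han}. Finite divergence forces $H(Q_n)\le n\alpha_n\ln2$, so the first term is $-\infty$. In the second term, $H(Q_n)-D(Q_n\|P_n)\le2H(Q_n)-n\alpha_n\ln2$. Following a subsequence with $\alpha_n\to1$ bounds this term by $2R-\ln2=0$. Hence (\ref{eq:HSl}) is strict.
\end{example}

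\begin{example}[Distortion]
Let the balls be the sets of messages within distortion $\Delta$ of a reproduction word, and let the receiver decode exactly. For every source, Corollary~\ref{cor:exp}(ii) gives the exponents, with $e_n$ the excess-distortion exponent. This includes perfect secrecy, the case of large $R$.

Now let the source be iid and the distortion additive, with a zero-distortion reproduction for every letter. Write $R(Q,\Delta)$ for the rate-distortion function. Marton's theorem \cite{Mar} states that $e_n(r)\to\inf\{D(Q\|P_1):R(Q,\Delta)>r\}$ at all continuity points $r>0$ of the right side. These points are dense and $e_n$ is monotone, so
\[
E_l^g=E_u^g=\sup_Q\{\rho\min\{R(Q,\Delta),R\}-D(Q\|P_1)\}.
\]
For $\rho=1$ this is the formula stated in \cite{Har}.

If the receiver also tolerates distortion, take as cells the subsets of its distortion balls. Formula (\ref{eq:F}) then applies to every source, with $V$ ranging over the reproductions that meet the receiver's constraint almost surely.
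\end{example}

\begin{example}[Correlated outputs]\label{ex:HY}
Let the transmitter observe $X=(T,Z)$. The wiretapper wants $T$ and the receiver wants $Z$, as in \cite{HY}. Cells are the sets on which $Z$ is constant. Under an admissible law, $Z$ is a function of $V$, so $V=Z$ is optimal. For every source,
\[
F=\sup_{Q_{TZ}}\{\rho\min\{H_\B(X),\ln M+H_\B(X|Z)\}-D(Q_{TZ}\|P)\}.
\]
For iid pairs and exact guessing of $T$, the exponent reduces to
\[
\max_Q\{\rho\min\{H_Q(T),R+H_Q(T|Z)\}-D(Q\|P_1)\}.
\]
For ``$\ge$'', use uniform laws on joint type classes. For ``$\le$'', bound min-entropies by Shannon entropies, and pass to the time-averaged marginal by subadditivity, concavity of entropy, and convexity of divergence.
\end{example}

\begin{example}[Side information at the receiver and transmitter]
Let $X=(T,S)$, where $T$ is the secret and $S$ is known to both legitimate parties. A cell contains at most one pair $(t,s)$ for each $s$. Given $V$, one may guess the pair whose second coordinate is the likeliest value of $S$. Hence $H_\B(X|V)\le H_\infty(S)$ for every admissible law.

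Conversely, given $Q_{TS}$, use the functional representation \cite[App.~B]{EK}. Let $V=(V_s)_s$ have independent coordinates $V_s\sim Q_{T|S=s}$, let $V$ be independent of $S$, and put $T=V_S$. This law is admissible. Applying Lemma~\ref{lem:sample}(i) to the sums $\sum_sQ_S(s)1\{(V_s,s)\in B\}$ gives
\[
H_\B(X|V)\ge\min\{H_\B(X),H_\infty(S)\}-\ln\beta.
\]
So, for every source and to within $\rho\ln\beta$,
\[
F=\sup_{Q_{TS}}\{\rho\min\{H_\B(X),\ln M+H_\infty(S)\}-D(Q_{TS}\|P)\}.
\]
The side information acts as additional key. For iid pairs and exact guessing, the argument of Example~\ref{ex:HY} gives the exponent $\max_Q\{\rho\min\{H_Q(T),R+H_Q(S)\}-D(Q\|P_1)\}$.
\end{example}

\begin{example}[Side information at the receiver only]
Suppose that only the receiver sees $S$, and that it must decode without error. The cells are the sets in which no two messages are compatible with a common value of $S$. These are the independent sets of Witsenhausen's graph \cite{Wit}, and (\ref{eq:F}) again gives the exponent for every source.

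For instance, let the $X_i$ be iid uniform on $\mathbb Z_q$, let $S_i$ be $X_i$ plus an independent fair bit, and let guessing be exact. Let $I$ be a largest cell. Always $H_\B(X)\le n\ln q$ and $H_\B(X|V)\le\ln|I|$. Both bounds are attained with $Q_X=P_n$ when $V$ is uniform on $\mathbb Z_q^n$ and $X$ is uniform on $V+I$. Hence
\[
E_l^g=E_u^g=\rho\min\{\ln q,\ R+C_0\},
\]
where $C_0=\lim_n n^{-1}\ln|I|$ is the Shannon capacity of the $q$-cycle. For $q=5$, $C_0=\frac12\ln5$ \cite{Lov79}.
\end{example}

\begin{example}[The size terms are needed]\label{ex:size}
Let the receiver decode exactly. First let $P$ be uniform on $M^2$ points, and let every set of at most $M$ points be a ball. Then $F=\rho\ln M$. But one ball holds all decryptions of a cryptogram, so $\Gamma=\tilde\Gamma=1$. Thus the dependence on $|\B|$ in (b), and on $d$ in (c), cannot be dropped.

Next take $M\ge2$ disjoint balls, the $i$th consisting of $2^i$ points of probability $2^{-i}/M$. Here $d=1$ and $F=\rho\ln M$. Each nonempty level is a ball, so $e^{F(\Omega^{(j)})}=P(\Omega^{(j)})$ and $F^\circ=0$. By (c), the exponent is $\rho R$ for randomized ciphers and $0$ for deterministic ones. Thus the dependence on $|\Omega|$ in (b) cannot be dropped, and $F^\circ$ cannot be replaced by $F$ in (c).
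\end{example}

\section{Conclusion}\label{sec:con}

The guessing exponent of the Shannon cipher system is given by (\ref{eq:head}) for every source on a countable alphabet. On finite alphabets, (\ref{eq:F}) extends it to arbitrary goals for the receiver and the wiretapper. Example~\ref{ex:size} shows that (\ref{eq:F}) fails in full generality, and there the exponent is given by the packing problem of Theorem~\ref{thm:pack}.

Some questions are not settled here.
\begin{itemize}
\item Our receiver must meet its goal with probability one. What is the exponent if it may fail with exponentially small probability?
\item What replaces (\ref{eq:F}) when the wiretapper has side information that the transmitter does not see?
\item Can the factor $\tau^\rho$ in Theorem~\ref{thm:pack} be replaced by a constant?
\end{itemize}

\appendices

\section{Proof of Lemma \ref{lem:dual}}\label{app:dual}

Let $S\subseteq\Omega$ be finite, and let $\pi$ be a partition of $S$ into bins that maximizes $\sum_Kw(K)$. For $x\in K\in\pi$ put $\lambda_S(x):=(1+\rho)^{1/\rho}h(K)$. Then $\lambda_S\ge1$ and $\sum_SP\lambda_S^\rho\le(1+\rho)\Psi$.

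Let $K'\subseteq S$ be any bin. The set $K'$ and the sets $K\setminus K'$, $K\in\pi$, form another partition of $S$ into bins. By monotonicity of $m$ and Bernoulli's inequality,
\[
w(K\setminus K')\ge\frac{(P(K)-P(K\cap K'))^{1+\rho}}{m(K)^\rho}\ge w(K)-(1+\rho)P(K\cap K')h(K)^\rho.
\]
Since $\pi$ is optimal,
\[
w(K')\le\sum_{K\in\pi}\big(w(K)-w(K\setminus K')\big)\le\sum_{x\in K'}P(x)\lambda_S(x)^\rho.
\]
This settles the case of finite $\Omega$.

In general, take finite sets $S_i\uparrow\Omega$. For $x\in S_i$ we have $1\le\lambda_{S_i}(x)^\rho\le(1+\rho)\Psi/P(x)$. A diagonal subsequence therefore converges pointwise to a function $\lambda$. Fatou's lemma gives the moment bound, and (\ref{eq:dual}) passes to the limit for finite bins. For an infinite bin $K$, let $i\to\infty$ in
\[
\frac{P(K\cap S_i)^{1+\rho}}{m(K)^\rho}\le w(K\cap S_i)\le\sum_{x\in K}P(x)\lambda(x)^\rho .
\]
\hfill\IEEEQEDclosed

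\section{Proof of Proposition \ref{prop:attack}}\label{app:attack}

Assume $\Psi<\infty$, and fix a cipher $f$. For each cryptogram $y$, the set $K_y=\{x:f(x,u)=y\text{ for some }u\}$ is a bin. Each message lies in at most $M$ of these sets.

Given $y$, let $S_k=\{x\in K_y:2^{k-1}<\lambda(x)\le2^k\}$ for $k\ge0$, and let $A_{-1}=\emptyset$. The attack runs in phases. Phase $k$ applies (\ref{eq:greedy}), with $t=2^k$ and $j=a2^k$, to the bin $S_k\cup A_{k-1}$. Let $A_k$ be the part of this bin left uncovered. Then
\[
P(A_k)\le e^{-a}\big(P(S_k)+P(A_{k-1})\big).
\]
Multiply by $2^{k\rho}$ and sum over $k$ up to a finite limit. Since $2^\rho e^{-a}\le\frac12$, the terms in $A_{k-1}$ can be absorbed on the left. Letting the limit grow, we get
\begin{equation}\label{eq:left}
\sum_k2^{k\rho}P(A_k)\le2e^{-a}\sum_k2^{k\rho}P(S_k)\le\frac1M\sum_{x\in K_y}P(x)\lambda(x)^\rho,
\end{equation}
where the last step uses $2^k<2\lambda$ on $S_k$ and $2^{1+\rho}e^{-a}\le1/M$.

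Phase $k$ ends within $a2^{k+1}$ guesses. A point $x\in S_k$ that is covered in phase $k$ thus has $G(x|y)\le4a\lambda(x)$. A point of $A_k$ that is covered in phase $k+1$ has $G(x|y)\le4a2^k$. A point that is never covered lies in $A_k$ for all large $k$. In every case,
\[
G(x|y)^\rho\le(4a)^\rho\Big(\lambda(x)^\rho+\sum_k2^{k\rho}1\{x\in A_k\}\Big).
\]
Average over $(X,Y)$, and use $\Pr\{X=x,Y=y\}\le P(x)$ in the second term. By (\ref{eq:left}),
\[
\E[G^\rho]\le(4a)^\rho\Big(\E[\lambda^\rho]+\frac1M\sum_y\sum_{x\in K_y}P(x)\lambda(x)^\rho\Big)\le2(4a)^\rho\,\E[\lambda^\rho].
\]
Finally, $\E[\lambda^\rho]\le(1+\rho)\Psi$ by Lemma~\ref{lem:dual}. \hfill\IEEEQEDclosed

\section{Proof of Lemma \ref{lem:sample}}\label{app:sample}

(i) On $[0,c]$ we have $e^{z/c}\le1+(e-1)z/c$. By independence, $\E e^{Z_B/c}\le e^{(e-1)\nu/c}$. Jensen's inequality gives $\E\max_BZ_B\le c\ln\sum_B\E e^{Z_B/c}$, and the claim follows.

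(ii) We use three facts from \cite[Sec.~3]{BBL}. Let $\sigma_u$ be independent fair signs. By symmetrization,
\[
\E Z\le Me^{-H_\B(X)}+2\,\E\sup_B\sum_u\sigma_u1\{X_u\in B\}.
\]
By Sauer's lemma, a fixed sample gives at most $(M+1)^d$ distinct vectors $(1\{X_u\in B\})_u$. For $N$ vectors of Euclidean norm at most $r$, the expected largest inner product with $\sigma$ is at most $r\sqrt{2\ln N}$. Here $r=\sqrt Z$, so
\[
\E Z\le\frac ML+2\sqrt{2d\ln(M+1)\,\E Z}\le\frac ML+\frac{\E Z}2+4d\ln(M+1).
\]
Rearrange and use $L\le M$. \hfill\IEEEQEDclosed

\section{Proof of Proposition \ref{prop:err}}\label{app:err}

Let $G_0$ be any attack that ignores the cryptogram, and put $\ell=\min\{G_0,M\}$. Alternating $G_0$ with balls containing the at most $M$ decryptions of the cryptogram finds $x$ within $2\ell(x)$ guesses. Also, for any $Q$ and $L=\min\{e^{H_\B(X)},M\}$, we have $Q(\ell\le t)\le t/L$. Indeed, for $t<M$ this is a union bound, and for $t\ge M$ it is trivial. With Lemma~\ref{lem:com}, these observations give
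\begin{equation}\label{eq:blind}
\tilde\Gamma\le2^\rho\,\E[\ell^\rho],\qquad e^F\le e^{2\rho}\,\E[\ell^\rho].
\end{equation}

For each integer $1\le k\le\log_2M$, choose fewer than $2^k$ balls that leave uncovered a probability of at most $\epsilon(2^k)+2^{-k\rho}\le2\Theta2^{-k\rho}$. Let $G_0$ run through these lists in order. Then $P(G_0\ge2^{k+1})\le2\Theta2^{-k\rho}$, and this bound is trivially true for $k=0$ as well. Hence
\[
\E[\ell^\rho]\le1+\sum_{0\le k\le\log_2M}2^{(k+2)\rho}\cdot2\Theta2^{-k\rho}\lesssim\tau\Theta.
\]
By (\ref{eq:blind}), the first two assertions follow.

For the third, since $F\ge0$, it suffices to consider $t\le M$ with $t^\rho\epsilon(t)>1$. Then $t>1$ and $\epsilon(t)>M^{-\rho}$. Put $j=\lceil t\rceil-1\ge t/2$ and $s=j/(1+\rho\ln M)$. Any $j$ or fewer balls leave uncovered a set of probability at least $\epsilon(t)$. If all sets of such probability had $h\le s$, then $j$ applications of (\ref{eq:step}) would leave at most $e^{-j/s}<M^{-\rho}$, a contradiction. So some set $A$ has $P(A)\ge\epsilon(t)$ and $h(A)>s$. Since $s\le M$, the law $P(\cdot|A)$ shows that
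\[
e^F\ge s^\rho\epsilon(t)\gtrsim\tau^{-\rho}t^\rho\epsilon(t).
\]

In the classical model, the first and last inequalities of (\ref{eq:rank}) are (\ref{eq:blind}) with $G_0=G^*$. The middle one is the estimate of \cite[App.~A]{HS}, whose proof does not need finiteness. List the probabilities as $p_1\ge p_2\ge\cdots$, padding with zeros if necessary. Apply the cipher of Proposition~\ref{prop:cipher} to consecutive blocks $K_0,K_1,\dots$ of $M$ messages. Under the best attack, block $K_j$ contributes
\[
\sum_{i=1}^Mp_{jM+i}\,i^\rho\ge p_{(j+1)M}\frac{M^{1+\rho}}{1+\rho}\ge\frac{M^\rho P(K_{j+1})}{1+\rho}.
\]
Thus $\sum_{i\le M}p_ii^\rho\le\Gamma$ and $M^\rho\sum_{i>M}p_i\le(1+\rho)\Gamma$. Adding the two proves the claim. \hfill\IEEEQEDclosed

\section{Proof of Proposition \ref{prop:vc}}\label{app:vc}

Here a bin is a set of at most $M$ points, so $h\le M$ on bins and $\Psi\le M^\rho$. For a PMF $Q$ on $\Omega$, let $L$ and $Z$ be as in Lemma~\ref{lem:sample}(ii).

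\noindent{\bf Step 1}: We bound $\tilde\Gamma$ by hiding the message among decoys, as with honeywords \cite{JR}. The transmitter draws $M-1$ independent samples from $Q$, inserts $X$ at position $U$, and publishes the list $Y$. If $X$ had law $Q$, then $Y$ would be an iid sample, independent of $U$, with $X=Y_U$. Under that law, every attack satisfies $\Pr\{G\le t\}\le t\,\E Z/M\le t\delta/L$. The divergence between the two laws of $(X,Y)$ is $D(Q\|P)$. Lemma~\ref{lem:com}, applied to the pair $(X,Y)$, gives
\[
\tilde\Gamma\ge\big(L/(e^2\delta)\big)^\rho e^{-D(Q\|P)}.
\]
The supremum over $Q$ yields the first assertion.

\noindent{\bf Step 2}: We bound $\Psi$ from below. Let $Q$ be supported on $\Omega^{(j)}$, let $t\ge1$, and draw $X_1,\dots,X_M$ iid from $Q$. The sample points with $\lambda\le t$ form a bin of probability at most $M2^{-j}$. Each of them has probability greater than $2^{-j-1}$. By (\ref{eq:greedy}), they are all covered by $\lceil t\ln2M\rceil\le2t\tau$ balls. Hence at most $2t\tau Z$ indices $u$ have $\lambda(X_u)\le t$. Taking expectations gives $Q(\lambda\le t)\le2t\tau\delta/L$. By Lemma~\ref{lem:com},
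\[
e^{F(\Omega^{(j)})}\le(2e^2\tau\delta)^\rho\sum_{x\in\Omega^{(j)}}P(x)\lambda(x)^\rho.
\]
Summing over $j$ and using Lemma~\ref{lem:dual} gives $e^{F^\circ}\lesssim(\delta\tau)^\rho\Psi$.

\noindent{\bf Step 3}: We bound $\Psi$ from above. In a nonempty bin $K$, the points of probability below $P(K)/(2M)$ carry less than half of $P(K)$. The other points meet at most $J=3+\log_2M$ levels. So $K$ has a subset $K'$ inside a single level with $P(K')\ge P(K)/(2J)$. Since $m(K')\le m(K)$, we get $w(K)\le(2J)^{1+\rho}w(K')$. Given a packing, replace each $K$ by $K'$, and apply Proposition~\ref{prop:upper} in each level with $N=M$. This gives
\[
\Psi\le(2J)^{1+\rho}\,2^\rho(1+\log_2M)\,e^{F^\circ}\lesssim\tau^{2+\rho}e^{F^\circ}.
\]
\hfill\IEEEQEDclosed

\begin{thebibliography}{99}
\bibitem{Sha} C. E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol. 28, pp. 656--715, 1949.
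\bibitem{MA} N. Merhav and E. Arikan, ``The Shannon cipher system with a guessing wiretapper,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 6, pp. 1860--1866, 1999.
\bibitem{Sun} R. Sundaresan, ``Guessing based on length functions,'' arXiv:cs/0702115, 2007.
\bibitem{HY} Y. Hayashi and H. Yamamoto, ``Coding theorems for the Shannon cipher system with a guessing wiretapper and correlated source outputs,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 6, 2008.
\bibitem{HS} M. K. Hanawal and R. Sundaresan, ``The Shannon cipher system with a guessing wiretapper: General sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, pp. 2503--2516, 2011; arXiv:1008.1970.
\bibitem{Han} T. S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.
\bibitem{AM} E. Arikan and N. Merhav, ``Guessing subject to distortion,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 3, pp. 1041--1056, 1998.
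\bibitem{SM} S. Saito and T. Matsushima, ``Non-asymptotic fundamental limits of guessing subject to distortion,'' arXiv:1808.06190, 2018.
\bibitem{CM} A. Cohen and N. Merhav, ``Universal randomized guessing subject to distortion,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{Har} E. A. Haroutunian, ``On the Shannon cipher system with a wiretapper guessing subject to distortion and reliability requirements,'' arXiv:1008.0961, 2010.
\bibitem{WM} N. Weinberger and N. Merhav, ``A large deviations approach to secure lossy compression,'' arXiv:1504.05756, 2015.
\bibitem{SC} C. Schieler and P. Cuff, ``The henchman problem: Measuring secrecy by the minimum distortion in a list,'' arXiv:1410.2881, 2014.
\bibitem{IW} I. Issa and A. B. Wagner, ``Measuring secrecy by the probability of a successful guess,'' arXiv:1507.02342, 2015.
\bibitem{KM} M. H. R. Khouzani and P. Malacaria, ``Relative perfect secrecy: Universally optimal strategies and channel design,'' in \emph{Proc. IEEE Computer Security Foundations Symp.}, 2016, pp. 61--76.
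\bibitem{Lov75} L. Lov\'asz, ``On the ratio of optimal integral and fractional covers,'' \emph{Discrete Math.}, vol. 13, pp. 383--390, 1975.
\bibitem{Ari} E. Arikan, ``An inequality on guessing and its application to sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 1, pp. 99--105, 1996.
\bibitem{Mar} K. Marton, ``Error exponent for source coding with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, no. 2, pp. 197--199, 1974.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{Wit} H. S. Witsenhausen, ``The zero-error side information problem and chromatic numbers,'' \emph{IEEE Trans. Inf. Theory}, vol. 22, no. 5, pp. 592--593, 1976.
\bibitem{Lov79} L. Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 1, pp. 1--7, 1979.
\bibitem{BBL} S. Boucheron, O. Bousquet, and G. Lugosi, ``Theory of classification: A survey of some recent advances,'' \emph{ESAIM Probab. Stat.}, vol. 9, pp. 323--375, 2005.
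\bibitem{JR} A. Juels and R. L. Rivest, ``Honeywords: Making password-cracking detectable,'' in \emph{Proc. ACM CCS}, 2013, pp. 145--160.
\end{thebibliography}

\end{document}
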